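\documentclass[a4paper,10pt,leqno]{article}
\usepackage[top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt
\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\newcommand{\cone}{\mathbin{\times\hspace{-0.22cm}\times}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
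\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title{The sharp Dini condition for the uniqueness of boundary tangent cones
of area-minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $2$-dimensional area-minimizing integral current $T$ has a unique
tangent cone at $p$ whenever $\dist(x,K)/|x-p|^2$ is $\|\partial T\|$-integrable
for some finite union $K$ of half-lines issuing from $p$. Nothing else is required
of $\partial T$. In particular the result covers all networks of
$C^{1,\rm Dini}$ curves with arbitrary multiplicities, corners, cusps and junctions.
In every dimension we prove uniqueness at the points of minimal density of a
$C^{1,\rm Dini}$ boundary. Both statements fail for every concave modulus of
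continuity which is not Dini.
\end{abstract}

\section{Introduction}

Our principal result is the theorem below. We use the language of
\cite{Federer,Simon}, and $T_{p,r}$ is the image of $T$ under $x\mapsto (x-p)/r$.

\begin{Theorem}\label{t:main}
Let $T$ be a $2$-dimensional area-minimizing integral current in a neighborhood of
$p\in\R^{2+n}$. Suppose that, for some $r>0$ and some finite union $K$ of closed
half-lines issuing from $p$,
\begin{equation}\label{e:dini}
\int_{\bB_r(p)}\frac{\dist(x,K)}{|x-p|^2}\,d\|\partial T\|(x)<\infty .
\end{equation}
Then $T_{p,\rho}$ converges to an area-minimizing cone as $\rho\downarrow0$.
\end{Theorem}

Condition \eqref{e:dini} holds at every point if
$\partial T=\sum_i Q_i\cur{\Gamma_i}$, where the $Q_i$ are integers and the
$\Gamma_i$ are finitely many compact $C^1$ arcs whose tangents have a modulus of
continuity $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$. The arcs may meet and
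overlap in any way. The condition also holds at the origin for any multiple of the
graph of a Lipschitz map $f$ with $\int_{-1}^1|f(s)|s^{-2}ds<\infty$. The Dini
assumption cannot be weakened, even for planar curves in $\R^3$.

\begin{Theorem}\label{t:sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with
$\omega(0)=0$ and $\int_0^1\omega(s)\,ds/s=\infty$. There are $f\in C^1(\R)$ with
$f(0)=0$ and $|f'(s)-f'(s')|\le\omega(|s-s'|)$, and a locally area-minimizing
current $T$ in $\R^3$ bounded by the curve $\{(s,0,f(s))\}$, which has a continuum
of distinct half-planes as tangent cones at $0$. The currents
$Q\,T\times\cur{\R^{m-2}}$, with $Q\geq1$ and $m\ge2$, are locally area minimizing
as well.
\end{Theorem}

At points of minimal density the same threshold is the right one in all dimensions.

\begin{Theorem}\label{t:higher}
Let $T$ be an $m$-dimensional area-minimizing integral current in a neighborhood of
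$0\in\R^{m+n}$, $m\geq 2$, with $\partial T=Q\cur\Gamma$, where $Q\geq1$ and $\Gamma$
is a $C^1$ submanifold through $0$. Suppose that for some $r>0$
\[
\int_{\Gamma\cap\bB_r}\frac{\dist(x,T_0\Gamma)}{|x|^m}\,d\mathcal H^{m-1}(x)<\infty .
\]
Then the density $\Theta(T,0)$ exists. If it equals $Q/2$, the tangent cone at $0$
is unique, and it is a sum of $Q$ half-planes bounded by $T_0\Gamma$.
\end{Theorem}

In the interior Theorem \ref{t:main} is due to White \cite{White}; see \cite{DSS}
for almost minimizers. When $\partial T=Q\cur\Gamma$ for one embedded $C^{1,\alpha}$
curve, it was proved by Hirsch and Marini \cite{HM} for $Q=1$ and by De Lellis,
Nardulli and Steinbr\"uchel \cite{DNS} for every $Q$. Fleschler \cite{F1} proved
Theorem \ref{t:higher} for $C^2$ boundaries, in $C^2$ ambient manifolds and with a
power rate, and he treated a class of corners in \cite{F2}. Rosales \cite{Rosales}
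obtained uniqueness of certain flat tangent cones in codimension one, for
$C^{1,\alpha}$ boundaries meeting tangentially. Dini conditions are classical for
conformal maps and parametrized minimal discs, see \cite{Lesley}. We do not treat
points of density larger than $Q/2$ when $m\ge3$, where one meets the difficulties
of the interior problem.

The method of \cite{White,HM,DNS} bounds the displacement of the current between two
consecutive scales by the \emph{square root} of an excess. For a boundary with
modulus $\omega$ it therefore leads to the condition
$\int_0^1\sqrt{\omega(s)}\,ds/s<\infty$. We follow instead a second moment of $T$
with respect to one fixed tangent cone, in the spirit of Monneau's formula for the
obstacle problem \cite{Monneau}. The main point is that its variation is
\emph{linear} in the quantities which the monotonicity formula makes summable.

\section{Almost minimality and a general rate of convergence}

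All our statements are local. So we let $p=0$, write $T_r=T_{0,r}$ and assume,
after restricting it to a ball, that $T$ is an $m$-dimensional integral current with
compact support. The flat norm is denoted by $\mathcal F$.

\begin{Definition}
Let $\lambda:(0,\infty)\to[0,1]$ be nondecreasing. We call $T$
\emph{$\lambda$-almost minimizing at $0$} if
\begin{equation}\label{e:almost}
\|T\|(\bB_r)\le(1+\lambda(r)^2)\,\|T+\partial W\|(\bB_r)
\end{equation}
for all small $r$ and all integral $(m+1)$-currents $W$ supported in $\bB_r$.
\end{Definition}

The notion used in \cite{HM,DNS} is the case $\lambda(r)^2=\Lambda r^\alpha$. We set
\[
b(r):=r^{-m}\int_{\bB_r}\dist(x,K)\,d\|\partial T\|(x),
\]
where $K:=T_0\Gamma$ in the setting of Theorem \ref{t:higher}. By Fubini's theorem
the integral conditions of Theorems \ref{t:main} and \ref{t:higher} give
$\int_0^1 b(r)\,dr/r<\infty$. Thus Theorem \ref{t:main} is contained in the
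following one.

\begin{Theorem}\label{t:precise}
Let $m=2$, let $K$ be a finite union of closed half-lines issuing from $0$, and let
$T$ be $\lambda$-almost minimizing at $0$, with
$\int_0^1(b(s)+\lambda(s))\,ds/s<\infty$. Then there are an area-minimizing cone
$S$, which is a finite sum of planes and planar sectors with
$\spt\partial S\subset K$, and constants $C,\gamma>0$ such that for all small $r$
\[
\big|\|T_r\|(\bB_1)-\|S\|(\bB_1)\big|+\mathcal F\big((T_r-S)\res\bB_1\big)^2
\le C\,\Omega(r),
\]
where
\[
\Omega(r):=r^\gamma+\int_0^1\min\Big\{1,\Big(\frac rs\Big)^\gamma\Big\}
\big(b(s)+\lambda(s)\big)\frac{ds}s .
\]
\end{Theorem}

The function $\Omega$ is nondecreasing, tends to $0$ with $r$, and satisfies
$\Omega(2r)\le2^\gamma\Omega(r)$. If $b$ and $\lambda$ decay like powers, so does
$\Omega$. Hence the convergence has a polynomial rate for every network of
$C^{1,\alpha}$ arcs. Unlike in \cite{DNS}, here and below the constants may depend on
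$T$, $K$ and $\lambda$, and we make no claim about the convergence of the supports.

\section{Straightening the boundary, monotonicity and first variation}

In this section $T$ is as in Theorem \ref{t:precise}, or as in Theorem
\ref{t:higher} with $\lambda=0$. All radii are small. We put
$\beta(r):=b(2r)+\lambda(2r)$. Then $\int_0\beta(s)\,ds/s<\infty$ and
$\beta(r)\le C\int_r^{2r}\beta(s)\,ds/s\to0$. In general no diffeomorphism
straightens $\partial T$, so we add a small current instead.

\begin{Lemma}\label{l:straight}
There is an integral current $R$ with $\|R\|(\bB_r)\le Cr^mb(2r)$ such that the
boundary of $\tilde T:=T+R$ agrees near $0$ with a cone $\Gamma_0$ supported in $K$.
In the setting of Theorem \ref{t:higher}, $\Gamma_0=Q\cur K$ and
$\dist(x,K)=o(|x|)$ on $\spt R$.
\end{Lemma}

\begin{proof}
Fix $\kappa\in(0,\frac14)$ such that the nearest point projection onto $K$ is well
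defined and Lipschitz on $U:=\{\dist(x,K)\le\kappa|x|\}$.

We first remove the boundary outside $U$. In the setting of Theorem \ref{t:higher}
there is none near $0$, and we put $R':=0$. Otherwise $m=2$, and by
\cite[4.2.25]{Federer} $\partial T=\sum_jG_j$ with closed curves $G_j$ and
$\|\partial T\|=\sum_j\|G_j\|$. Choose $r_1$ with $b<\kappa^2/16$ on $(0,2r_1]$.
Suppose that $G_j$ passes through a point $x_j\in\bB_{r_1}\setminus U$. On
$D_j:=\bB_{\kappa|x_j|/2}(x_j)$ we have $\dist(\cdot,K)\ge\kappa|x_j|/2$. So $G_j$
cannot leave $D_j$, for otherwise $b(2|x_j|)\ge\kappa^2/16$. Hence $x_j\cone G_j$ lies
in $D_j$ and has mass at most $\int\dist(\cdot,K)\,d\|G_j\|$. Let $R'$ be the sum of
these cones. A ball $D_j$ which meets $\bB_r$ lies in $\bB_{2r}$, and thus
$\|R'\|(\bB_r)\le Cr^mb(2r)$.

Near $0$ the cycle $G:=\partial(T-R')$ is supported in $U$, and
$\|G\|\le\|\partial T\|$. For a small generic $r_2$ let $R''$ be the current swept
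out by $G\res\bB_{r_2}$ under the affine homotopy from the identity to the projection
onto $K$. Each point $x$ moves by $\dist(x,K)\le|x|/4$. Therefore
$\|R''\|(\bB_r)\le Cr^mb(2r)$, and in $\bB_{r_2/2}$ the cycle $G+\partial R''$ is
the projection of $G\res\bB_{r_2}$. By the constancy theorem it agrees there with a
cone. Take $R:=R''-R'$. The last assertion is clear from the construction.
\end{proof}

The currents $T$ and $\tilde T$ have the same blow-ups. From now on $\xi^\perp$ is the
component of a vector $\xi$ normal to $\tilde T$, and
\[
\mu:=|x|^{-m}\|\tilde T\|,\qquad v:=\frac{x^\perp}{|x|},\qquad
\sm(r):=\frac{\|\tilde T\|(\bB_r)}{r^m},\qquad
Z_r:=\partial(\tilde T_r\res\bB_1)-\Gamma_0\res\bB_1 .
\]
We use $Z_r$ only for those $r$, of full measure, for which it is an integral current
and neither $\|T\|$ nor $\|R\|$ charges $\partial\bB_r$. Note that $\partial Z_r$ is
independent of $r$ and supported in $K$. For an integral $(m-1)$-current $Z$ in
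$\partial\bB_1$ we define
\[
\cA(Z):=\min\{\bM(H):H\text{ integral},\ \partial H=\partial(0\cone Z)\},\qquad
\delta(Z):=\tfrac1m\bM(Z)-\cA(Z)\ge0 .
\]
The \emph{deficit} $\delta(Z)$ vanishes exactly when the cone over $Z$ is area
minimizing.

\begin{Proposition}\label{p:mono}
The limit $\sm(0):=\lim_{r\downarrow0}\sm(r)$ exists and is finite. Moreover
\begin{gather}
\cA(Z_r)\le\sm(r)\le\cA(Z_r)+C\beta(r),\label{e:compare}\\
\sm(s)\le\sm(r)+C\int_0^r\beta(\rho)\frac{d\rho}\rho\qquad(0\le s\le r),
\label{e:mono}\\
E(r):=\int_{\bB_r}|v|^2d\mu+\int_0^r\big(\delta(Z_\rho)+\beta(\rho)\big)
\frac{d\rho}\rho\le2\big(\sm(r)-\sm(0)\big)+C\int_0^r\beta(\rho)\frac{d\rho}\rho .
\label{e:E}
\end{gather}
In particular $E(r)\to0$ as $r\downarrow0$.
\end{Proposition}

\begin{proof}
The currents $\tilde T_r\res\bB_1$ and $0\cone Z_r$ have the same boundary, so
$\cA(Z_r)\le\sm(r)$. Let $H$ have least mass among the integral currents with boundary
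$\partial(\tilde T\res\bB_r)$; it is supported in $\bar\bB_r$. Replace $T\res\bB_r$
by $H-R\res\bB_r$ and apply \eqref{e:almost} with radii decreasing to $r$. This gives
$\sm(r)\le\cA(Z_r)+C\beta(r)(1+\sm(r))$. By the coarea formula,
\[
\int_s^r\bM(Z_\rho)\frac{d\rho}\rho=\int_{\bB_r\setminus\bB_s}\sqrt{1-|v|^2}\,d\mu
\le\int_{\bB_r\setminus\bB_s}\Big(1-\frac{|v|^2}2\Big)d\mu .
\]
Since $\bM(Z_\rho)=m\cA(Z_\rho)+m\delta(Z_\rho)$, an integration by parts yields
\begin{align*}
\sm(r)-\sm(s)&=\mu(\bB_r\setminus\bB_s)-m\int_s^r\sm(\rho)\frac{d\rho}\rho\\
&\ge\frac12\int_{\bB_r\setminus\bB_s}|v|^2d\mu
+m\int_s^r\delta(Z_\rho)\frac{d\rho}\rho-C\int_s^r\beta\,(1+\sm)\frac{d\rho}\rho .
\end{align*}
Fix $r$ with $C\int_0^r\beta\,d\rho/\rho\le\frac12$. Then
$\sup_{[s,r]}\sm\le2\sm(r)+1$ for all $s>0$. So $\sm$ is bounded, and all the
claims follow from the inequalities above.
\end{proof}

For vector fields which vanish on $K$, the boundary enters the first variation
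linearly.

\begin{Lemma}\label{l:variation}
Let $X$ be a Lipschitz vector field with compact support in
$\bar\bB_r\setminus\{0\}$, which vanishes on $K$ and satisfies
$|X|+|x||DX|\le|x|^{1-m}$. Then
\[
\Big|\int\dv_{\tilde T}X\,d\|\tilde T\|\Big|\le C\int_0^{2r}\beta(s)\frac{ds}s .
\]
\end{Lemma}

\begin{proof}
Let first $Y$ be $1$-Lipschitz, compactly supported in $\bB_s$ and zero on $K$, so that
$|Y|\le\dist(\cdot,K)$. For $|\eps|\le1$ the homotopy formula gives
$T+\partial W=({\rm id}+\eps Y)_\sharp T-R_\eps$, where $W$ is supported in $\bB_s$
and $R_\eps$ is swept out by $\partial T$. Thus $\bM(R_\eps)\le C|\eps|s^mb(s)$.
From \eqref{e:almost} and $\|T\|(\bB_s)\le Cs^m$ we obtain
\[
-\eps\int\dv_TY\,d\|T\|\le Cs^m\big(\lambda(s)^2+\eps^2+|\eps|b(s)\big).
\]
Take $\eps=\pm\lambda(s)$, or let $\eps\to0$ if $\lambda(s)=0$. Passing from $T$ to
$\tilde T$ changes the integral by at most $C\|R\|(\bB_s)$. Hence
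$|\int\dv_{\tilde T}Y\,d\|\tilde T\||\le Cs^m\beta(s)$.

Now pick $\chi\in C_c^\infty(\frac12,1)$ with $\int\chi(s)\,ds/s=1$ and write
$X=\int_0^{2r}\chi(|x|/s)X\,ds/s$. The field $\chi(|x|/s)X$ is supported in $\bB_s$
and has Lipschitz constant at most $Cs^{-m}$. The lemma follows by integrating in $s$.
\end{proof}

\section{$2$-dimensional area-minimizing cones bounded by half-lines}

Until the end of Section \ref{s:slices} we have $m=2$. For integral $1$-currents
$Z,Z'$ in $\partial\bB_1$ with $\partial Z=\partial Z'$, let $\bd(Z,Z')$ be the least
mass of an integral current with boundary $Z-Z'$. This is a distance, it induces the
weak convergence on sets of bounded mass, and
\begin{equation}\label{e:Alip}
|\cA(Z)-\cA(Z')|\le\bd(Z,Z').
\end{equation}
Since $\cA$ is subadditive and $\delta\ge0$,
\begin{equation}\label{e:super}
\sum_i\delta(Z_i)\le\delta(Z)\qquad\text{if }Z=\sum_iZ_i\text{ and }
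\bM(Z)=\sum_i\bM(Z_i).
\end{equation}

A \emph{curve} is a Lipschitz map $c:[0,L]\to\partial\bB_1$ with $|c'|=1$ a.e.\ whose
current $\cur c$ has mass $L$. It is a \emph{loop} if $c(0)=c(L)$ and an \emph{arc}
otherwise. As in \cite{White,HM,DNS} we rely on \cite[4.2.25]{Federer}: every $Z$ is a
countable sum of curves, with $\|Z\|=\sum_i\|\cur{c_i}\|$, of which exactly
$\frac12\bM(\partial Z)$ are arcs, and these have their endpoints in $\spt\partial Z$.

A Lipschitz map $\zeta:[0,L]\to\R^{2+n}$ is \emph{admissible} for a loop if
$\zeta(0)=\zeta(L)$, and for an arc if $\zeta(0)=\zeta(L)=0$. We write
\[
\sB(u,\zeta):=\int_0^L(u'\cdot\zeta'-u\cdot\zeta)\,ds,\qquad
\|\zeta\|_{H^1}^2:=\int_0^L(|\zeta'|^2+|\zeta|^2)\,ds .
\]
The next lemma uses the classical device of parametrizing a cone conformally and
bounding area by Dirichlet energy; compare \cite{Reifenberg}.

\begin{Lemma}\label{l:curve}
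For every curve $c$ and every admissible $\zeta$ we have
$\sB(c,\zeta)^2\le12\,\delta(\cur c)\,\|\zeta\|_{H^1}^2$. A loop of length
$L\le\pi$ satisfies $L\le27\,\delta(\cur c)$.
\end{Lemma}

\begin{proof}
The map $\Psi(r,s):=rc(s)+\eps r(1-r)\zeta(s)$ on $[0,1]\times[0,L]$ defines a current
with the same boundary as $0\cone\cur c$. Hence
\[
\cA(\cur c)\le\frac12\int_0^L\!\!\int_0^1
\big(|\partial_r\Psi|^2+r^{-2}|\partial_s\Psi|^2\big)\,r\,dr\,ds
\le\frac L2+\frac\eps6\,\sB(c,\zeta)+\frac{\eps^2}{12}\|\zeta\|_{H^1}^2 .
\]
Optimizing in $\eps$ gives the first claim. For the second let $\zeta$ be $c$ minus
its mean. Wirtinger's inequality gives $\int|\zeta|^2\le L/4$, so
$\sB(c,\zeta)\ge3L/4$ and $\|\zeta\|_{H^1}^2\le5L/4$.
\end{proof}

We now describe the cones, and attach to each of them a regularized squared distance.

\begin{Proposition}\label{p:cones}
Suppose that $\delta(Z_0)=0$ and $\spt\partial Z_0\subset K$. Let $J$ be the set of
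points of $\Sigma:=\spt Z_0$ near which $\Sigma$ is not contained in a single great
circle.
\begin{itemize}
\item[(i)] $Z_0$ is a finite sum of geodesics whose lengths add up to $\bM(Z_0)$. In
every such representation the loops avoid $J$, and an arc $g:[0,L]\to\partial\bB_1$
satisfies $g(s)\notin J$ for $0<s<L$. Moreover $J\subset K$.
\item[(ii)] There are $\kappa>0$ and a $2$-homogeneous function $F\ge0$ of class
$C^{1,1}$, smooth off $K$ and zero on $K$, with the following property. If
$x\in\Sigma\setminus J$ and $P_x$ is the $2$-plane which contains $\Sigma$ near $x$,
then
\[
F=\tfrac12\dist(\cdot,P_x)^2\quad\text{on }\bB_{\kappa d(x)}(x),\qquad
\text{where } d(x):=\min\{1,\dist(x,J)\}.
\]
\end{itemize}
\end{Proposition}

In particular $F$ and $\nabla F$ vanish on $K\cup\Sigma$.

\begin{proof}
(i) By Lemma \ref{l:curve} a curve with zero deficit solves $c''+c=0$, so it is a
geodesic. By \eqref{e:super} this applies to all the curves in the decomposition of
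$Z_0$. They are finitely many, since the loops have length at least $2\pi$.

Consider any representation as in (i). Suppose that one of its geodesics passes
through $x\in J$ at an interior time; for a loop we may regard every time as interior.
Some other geodesic contains $x$ and lies on a different great circle. A short piece
of the latter which starts or ends at $x$ can be concatenated with a short piece of
the former which, respectively, ends or starts there. The resulting curve has a corner,
but its deficit is zero by \eqref{e:super}. This is impossible. Applied to the
decomposition of \cite[4.2.25]{Federer}, this also gives
$J\subset\spt\partial Z_0\subset K$.

(ii) Around each $q\in\partial\bB_1$ take a closed spherical cap which contains no
point of $K$ except possibly $q$, and which meets $\Sigma$ in a (possibly empty) union
of radii. Put $F_q:=0$ if $q\notin\Sigma$, and $F_q:=\frac12\dist(\cdot,P_q)^2$ if
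$q\in\Sigma\setminus J$. If $q\in J$, let $\theta_i\in q^\perp$ be the unit directions
of the radii and let $z$ be the component of $x$ orthogonal to $q$. Put
$F_q(x):=|z|^2\phi(z/|z|)$, where $\phi\ge0$ is smooth and
$\phi(\theta)=\frac12(1-(\theta\cdot\theta_i)^2)$ near each $\theta_i$. Then $F_q$ is
$C^{1,1}$, and in a wedge around the $i$-th radius it is half the squared distance
from the plane spanned by $q$ and $\theta_i$. So each $F_q$ has the required
properties in its cap. They are preserved when we glue finitely many $F_q$ with a
smooth $0$-homogeneous partition of unity subordinate to the open caps.
\end{proof}

\section{The second moment and the proof of Theorem \ref{t:precise}}

Given $Z_0$ and $F$ as in Proposition \ref{p:cones}, we define
\[
\sH(Z):=\int F\,d\|Z\|,\qquad
\sG(Z):=\int\big(D^2F(\vec Z,\vec Z)-2F\big)\,d\|Z\| .
\]

\begin{Proposition}\label{p:slices}
There are $\eps_0>0$ and $C$ such that every integral current $Z$ in $\partial\bB_1$
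with $\partial Z=\partial Z_0$ and $\bd(Z,Z_0)\le\eps_0$ satisfies
\begin{itemize}
\item[(a)] $|\bM(Z)-\bM(Z_0)|\le C\delta(Z)$;
\item[(b)] $|\sG(Z)|\le C\delta(Z)$;
\item[(c)] $\bd(Z,Z_0)^2\le C(\sH(Z)+\delta(Z))$.
\end{itemize}
\end{Proposition}

Part (a) is a two-sided form of the epiperimetric inequalities of
\cite{White,HM,DNS}, and we need it only for the rate. Uniqueness comes from (b),
which is linear in the deficit. We postpone the proof to the next section. The link
between $\sG$ and $\sH$ is the following.

\begin{Lemma}\label{l:moment}
If $\varphi\in C^2_c(\R)$ is supported in $(-\infty,\log r]$, then
\[
\Big|\int(2\varphi'-\varphi'')(t)\,\sH(Z_{e^t})\,dt
+\int\varphi(t)\,\sG(Z_{e^t})\,dt\Big|\le C\|\varphi\|_{C^2}E(2r).
\]
\end{Lemma}

\begin{proof}
Assume $\|\varphi\|_{C^2}=1$. We evaluate $\varphi$ and its derivatives at $\log|x|$,
and put $\hat x:=x/|x|$, $h:=F(\hat x)$ and $w:=v\cdot\nabla F(\hat x)$. Where $|v|<1$,
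the tangent plane of $\tilde T$ has an orthonormal basis formed by the direction $\tau$
of the slice and by $(\hat x-v)/\sqrt{1-|v|^2}$. Where $|v|=1$, let $\tau$ be any unit
vector. By homogeneity $D^2F\,\hat x=\nabla F(\hat x)$ and
$\hat x\cdot\nabla F(\hat x)=2h$. Since $D^2F$ is bounded, we get in both cases
\[
\dv_{\tilde T}\nabla F=D^2F(\tau,\tau)+2h-2w+O(|v|^2).
\]
It follows that
\begin{align*}
|x|^2\dv_{\tilde T}\big(|x|^{-2}\varphi\,\nabla F\big)
&=\varphi\,\dv_{\tilde T}\nabla F+(\varphi'-2\varphi)(2h-w)\\
&=\varphi\,\big(D^2F(\tau,\tau)-2h\big)+\varphi'\,(2h-w)+O(|v|^2),\\
|x|^2\dv_{\tilde T}\big(|x|^{-2}\varphi'\,h\,x\big)
&=\varphi''h-\varphi'w+O(|v|^2).
\end{align*}
For the difference $X:=|x|^{-2}(\varphi\nabla F-\varphi'hx)$ the terms linear in $v$
cancel:
\[
|x|^2\dv_{\tilde T}X=\varphi\,\big(D^2F(\tau,\tau)-2h\big)
+(2\varphi'-\varphi'')h+O(|v|^2).
\]
The field $X$ vanishes on $K$, so Lemma \ref{l:variation} applies to a fixed multiple
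of it. We integrate with respect to $\mu$ and use the coarea formula, whose factor is
$\sqrt{1-|v|^2}=1+O(|v|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:precise}]
\emph{Step 1: limits of slices.} The radial projection of
$\tilde T\res(\bB_r\setminus\bB_s)$ to $\partial\bB_1$ has boundary $Z_r-Z_s$. Hence
\begin{equation}\label{e:slow}
\bd(Z_r,Z_s)\le\int_{\bB_r\setminus\bB_s}|v|\,d\mu\le CE(r)^{1/2}
\qquad\text{for }e^{-2}r\le s\le r .
\end{equation}
Put $E_k:=E(e^{-k})$. Choose $r_k\in(e^{-k-1},e^{-k})$ so that $Z^k:=Z_{r_k}$ satisfies
\begin{equation}\label{e:rk}
\delta(Z^k)+\beta(r_k)\le E_k-E_{k+1}.
\end{equation}
By \eqref{e:compare} we have $\bM(Z_r)\le C+2\delta(Z_r)$, so $\{Z^k\}$ is precompact.

Suppose that some slices converge in $\bd$ to $Z'$ and their deficits tend to $0$. By
\eqref{e:Alip} their masses tend to $2\cA(Z')\le\bM(Z')$. Lower semicontinuity then
shows that $\delta(Z')=0$ and that their mass measures converge to $\|Z'\|$.

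In particular we may fix a limit point $Z_0$ of $\{Z^k\}$ and apply Propositions
\ref{p:cones} and \ref{p:slices} to it. We have $\sH(Z_r)\le C(1+\delta(Z_r))$, and
$t\mapsto\delta(Z_{e^{t-k}})$ tends to $0$ in $L^1(-1,0)$. Together with
\eqref{e:slow} and the previous paragraph this gives
\begin{equation}\label{e:L1}
Z^{k_j}\to Z'\quad\Longrightarrow\quad
\int_{-k_j-1}^{-k_j}|\sH(Z_{e^t})-\sH(Z')|\,dt\to0 .
\end{equation}

\emph{Step 2: uniqueness.} Suppose that $Z^k\not\to Z_0$. Then there are
$\eta\in(0,\eps_0/2)$ and indices $k_j<l_j$ tending to infinity such that
$Z^{k_j}\to Z_0$ and $l_j$ is the first index after $k_j$ with
$\bd(Z^{l_j},Z_0)\ge\eta$. By \eqref{e:slow} we may assume that $Z^{l_j}\to Z'$ with
$\bd(Z',Z_0)=\eta$, and that $\bd(Z_r,Z_0)\le\eps_0$ for $e^{-l_j-1}<r<e^{-k_j}$.

Fix $\psi\in C_c^\infty(-1,0)$ with $\int\psi=\frac12$, and let $\varphi$ be the
compactly supported primitive of $\psi(\cdot+l_j)-\psi(\cdot+k_j)$. Lemma
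\ref{l:moment} and Proposition \ref{p:slices}(b) give
\[
\Big|\int(2\varphi'-\varphi'')\,\sH(Z_{e^t})\,dt\Big|\le CE(2e^{-k_j})\to0 .
\]
By \eqref{e:L1} the integral tends to $\sH(Z')-\sH(Z_0)=\sH(Z')$. So
$\sH(Z')=\delta(Z')=0$, and Proposition \ref{p:slices}(c) gives $Z'=Z_0$, a
contradiction. Therefore $Z_r\to Z_0$, and Proposition \ref{p:slices} applies to $Z_r$
for all small $r$.

\emph{Step 3: decay of the excess.} By \eqref{e:compare} we have
$\sm(0)=\cA(Z_0)=\frac12\bM(Z_0)$. So \eqref{e:compare}, Proposition
\ref{p:slices}(a) and \eqref{e:rk} imply
\begin{equation}\label{e:excess}
\sm(r_k)-\sm(0)\le C(E_k-E_{k+1}).
\end{equation}
Let $I_k:=\int_0^{e^{-k}}\beta\,ds/s$. By \eqref{e:E},
$E_{k+1}\le E(r_k)\le C(E_k-E_{k+1})+CI_k$. Hence $E_{k+1}\le e^{-\gamma}E_k+I_k$ for
some $\gamma>0$. We iterate this inequality, and observe that the sum of
$e^{-\gamma(k-j)}$ over the $j<k$ with $e^{-j}\ge s$ is at most
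$C\min\{1,(e^{-k}/s)^\gamma\}$. The result is $E(r)\le C\Omega(r)$. Then
\eqref{e:mono} and \eqref{e:excess} give $|\sm(r)-\sm(0)|\le C\Omega(r)$.

\emph{Step 4: decay of the distance.} Put $\sigma:=e^{2t}/r^2$ and
$\varphi_0(t):=(1-\sigma)_+^3$, so that
$\varphi_0''-2\varphi_0'=24\sigma^2(1-\sigma)_+$. Let $\chi$ be smooth, equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[0,\infty)$. Apply Lemma \ref{l:moment} and Proposition
\ref{p:slices}(b) with $\varphi=\varphi_0\,\chi(\cdot+l)$, and let $l\to\infty$. The
terms which contain derivatives of $\chi$ tend to $0$ by \eqref{e:L1}. Thus
\[
\int\sigma^2(1-\sigma)_+\,\sH(Z_{e^t})\,dt\le CE(2r)\le C\Omega(r).
\]
So $\sH(Z_s)+\delta(Z_s)\le C\Omega(r)$ for some $s\in(r/4,r/2)$. By Proposition
\ref{p:slices}(c) and \eqref{e:slow} we get $\bd(Z_r,Z_0)^2\le C\Omega(r)$.

Let $S$ be the infinite cone over $Z_0$. The homotopy formula for cones gives
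\begin{gather*}
\mathcal F(0\cone Z_r-S\res\bB_1)\le C\,\bd(Z_r,Z_0),\\
\mathcal F(\tilde T_r\res\bB_1-0\cone Z_r)\le\bM\big(0\cone(\tilde T_r\res\bB_1)\big)
\le r^{-2}\int_{\bB_r}|v|\,d\|\tilde T\|\le CE(r)^{1/2}.
\end{gather*}
Finally $\|R_r\|(\bB_1)\le C\beta(r)\le C\Omega(r)$. This proves the theorem for almost
every small $r$, and for all small $r$ by continuity from the left.
\end{proof}

\section{Proof of the estimates on the cross sections}\label{s:slices}

\begin{proof}[Proof of Proposition \ref{p:slices}]
It suffices to show that every sequence of currents $Z$ with
$\partial Z=\partial Z_0$ and $\bd(Z,Z_0)\to0$ has a subsequence along which (a)--(c)
hold with a fixed constant. We omit the index of the sequence and write
$\delta=\delta(Z)$. By \eqref{e:Alip}, $\bM(Z)=\bM(Z_0)+2\delta+o(1)$. If $\delta$
stays away from $0$, then $1+\bM(Z)\le C\delta$ and the claims are trivial. So we
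assume that $\delta\to0$.

\emph{Step 1: reduction to one curve.} Decompose $Z$ into curves. By Lemma
\ref{l:curve} and \eqref{e:super}, the loops of length at most $\pi$ have total length
at most $27\delta$. Their contribution to $\bM(Z)$, $\sG(Z)$ and $\bd(Z,Z_0)$ is
$O(\delta)$. Since $\spt\partial Z_0$ is finite, the lengths of the other curves are
bounded from below, and so their number is bounded. Along a subsequence their number
and type, and the endpoints of the arcs, are constant. We may also assume that each
of them, $c:[0,L]\to\partial\bB_1$, converges uniformly to some
$g:[0,L_0]\to\partial\bB_1$, with $L\to L_0>0$.

Lemma \ref{l:curve} gives $g''+g=0$. Since $|g|=1$, it follows that
\[
g(s)=e_1\cos(s-\tfrac{L_0}2)+e_2\sin(s-\tfrac{L_0}2)
\]
with orthonormal $e_1,e_2$. Let $P$ be their span. The currents $\cur g$ add up to $Z_0$
and the lengths $L_0$ add up to $\lim\bM(Z)=\bM(Z_0)$. So Proposition
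\ref{p:cones}(i) applies to the geodesics $g$. It remains to prove, for each $c$, that
\begin{equation}\label{e:goal}
|L-L_0|+|\sG(\cur c)|\le C\delta,\qquad
\bd(\cur c,\cur g)^2\le C\big(\sH(\cur c)+\delta\big).
\end{equation}

\emph{Step 2: Fourier expansion.} For a loop we have $L_0\in2\pi\mathbb N$, and we put
$y:=0$. For an arc we have $\sin(L_0/2)\ne0$, because the endpoints differ, and we put
\[
y(s):=\frac{\cos(L_0/2)}{\cos(L/2)}\,e_1\cos(s-\tfrac L2)
+\frac{\sin(L_0/2)}{\sin(L/2)}\,e_2\sin(s-\tfrac L2),
\]
where the first term is omitted if $\cos(L_0/2)=0$. In both cases $y$ takes values in
$P$, the map $c-y$ is admissible, and $\sB(y,\zeta)=0$ for admissible $\zeta$. For an
arc,
\[
\sB(y,y)=\big[y\cdot y'\big]_0^L
=-2\cos^2\tfrac{L_0}2\,\tan\tfrac L2+2\sin^2\tfrac{L_0}2\,\cot\tfrac L2 ,
\]
with the same convention. As a function of $L$, this vanishes at $L_0$ with derivative
$-2$, or $-1$ if the first term is omitted. Hence, far enough along the sequence,
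\begin{equation}\label{e:Byy}
\sB(y,y)=a\,(L_0-L)\quad\text{with }a\ge\tfrac12\qquad\text{for arcs.}
\end{equation}

Expand $c-y$ in eigenfunctions of $-d^2/ds^2$ on $[0,L]$, with periodic conditions for
loops and Dirichlet conditions for arcs. If $L_0\in\pi\mathbb N$, then
$\nu:=(L_0/L)^2$ is an eigenvalue, and we let $z$ be the corresponding component.
Otherwise we put $z:=0$. Write $c=y+z+w$. All the eigenvalues $\nu'$ which occur in $w$
satisfy $1+\nu'\le C|\nu'-1|$. Let $\zeta$ be obtained from $w$ by changing the sign
of the finitely many components with $\nu'<1$. By Lemma \ref{l:curve},
\[
\|w\|_{H^1}^2\le C\,\sB(w,\zeta)=C\,\sB(c,\zeta)\le C\sqrt\delta\,\|w\|_{H^1},
\qquad\text{so}\qquad\|w\|^2_{H^1}\le C\delta .
\]
Since $|c'|=|c|=1$, we have
\[
0=\sB(c,c)=\sB(y,y)+(\nu-1)\|z\|_{L^2}^2+\sB(w,w).
\]
The last term is $O(\delta)$. The other two are nonnegative multiples of $L_0-L$, so
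each of them is $O(\delta)$. This gives $|L-L_0|\le C\delta$: for arcs by
\eqref{e:Byy}, and for loops because $\|z\|_{L^2}^2=\|c-w\|^2_{L^2}\to L_0$.

Let $N$ be the orthogonal projection onto $P^\perp$ and put $u:=Nc=Nz+Nw$. Then
\begin{equation}\label{e:Buu}
|\sB(u,u)|\le|\nu-1|\,\|z\|_{L^2}^2+\|w\|_{H^1}^2\le C\delta .
\end{equation}

\emph{Step 3: conclusion.} We claim that $F=\frac12\dist(\cdot,P)^2$ near $c(s)$ for
all $s$ outside a set of measure $C\delta$. For a loop this holds for all $s$, because
$g$ avoids $J$ and $c\to g$ uniformly.

For an arc, extend $g$ to $\R$ by its formula. The maps $y+z$ are bounded in $C^2$ and
$y+z-g=c-g-w$ tends to $0$ uniformly, hence also in $C^1$. Both $y+z-g$ and $w$ vanish
at $0$, and so
\[
|c(s)-g(s)|\le o(1)\,s+C\sqrt{\delta s}.
\]
On the other hand $d(g(s))\ge s/C$ on $[0,L/2]$, since $g$ avoids the finite set $J$ at
interior times. Thus $|c(s)-g(s)|<\kappa\,d(g(s))$ for $C\delta<s\le L/2$, and
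Proposition \ref{p:cones}(ii) applies. The other half of the arc is treated in the same
way, comparing $c(L-s)$ with $g(L_0-s)$. This proves the claim.

Since $D^2F$ is bounded, the claim gives
\[
\sG(\cur c)=\sB(u,u)+O(\delta),\qquad\int_0^L|u|^2\,ds\le2\sH(\cur c)+C\delta .
\]
By \eqref{e:Buu} we obtain the first part of \eqref{e:goal}. Next let $\bar c$ be the
nearest point projection of $c$ to the circle $P\cap\partial\bB_1$. It is uniformly
close to $g$, and it is either closed like $g$ or has the same endpoints. So
$\cur{\bar c}=\cur g$. The affine homotopy between $c$ and $\bar c$ has area at most
$C\int|u|$, and the second part of \eqref{e:goal} follows.
\end{proof}

\section{Points of minimal density in any dimension}

We prove Theorem \ref{t:higher}. The density exists by Proposition \ref{p:mono}, and we
assume that it is $Q/2$. Write $x=(y,z)\in K\times K^\perp$, $\rho:=|z|$ and
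$\theta:=z/\rho\in\mathbb S^n$. As in \cite{F1} we use the circular projection
$\mathbf p(x):=(y,\rho)\in\R^m_+$. Let $\Pi=\Pi_x$ be the plane $K\oplus\R\theta$,
oriented so that the half-plane $K+\R_+\theta$ has boundary $\cur K$. Let $\alpha_i$ be
the principal angles between $\Pi$ and the tangent plane of $\tilde T$, and put
\[
\se:=1-\langle\vec\Pi,\vec{\tilde T}\rangle,\qquad\st^2:=\sum_i\sin^2\alpha_i .
\]
Since $|1-\se|=\prod_i\cos\alpha_i$, we have
\begin{equation}\label{e:angles}
\st^2\le2m\,\se,\qquad\se\le\st^2\ \text{ where }\se\le1,\qquad
|\xi^\perp|\le\st|\xi|\ \text{ for }\xi\in\Pi .
\end{equation}
In particular $|v|\le\st$. By the constancy theorem
$\mathbf p_\sharp\tilde T=Q\cur{\R^m_+}$ near $0$, that is,
\begin{equation}\label{e:degree}
\int(f\circ\mathbf p)\,(1-\se)\,d\|\tilde T\|=Q\int_{\R^m_+}f
\end{equation}
for bounded Borel functions $f$ supported near $0$. If $\omega_m$ denotes the volume
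of the unit $m$-ball, it follows that
\begin{equation}\label{e:small}
r^{-m}\int_{\bB_r}\se\,d\|\tilde T\|=\sm(r)-\tfrac Q2\omega_m\to0 .
\end{equation}

\emph{Step 1: the blow-ups are open books.} This is known \cite{F1}, and we recall an
argument. Let $\tilde T_{r_j}\to S$. Then $\mathbf p_\sharp S=Q\cur{\R_+^m}$ and
$\|S\|(\bB_r)\le\frac Q2\omega_mr^m$. So equality holds, the mass measures converge,
and $\vec S=\vec\Pi$. Therefore $S\res\phi(\theta)$ has no boundary off $K$ for every
smooth $\phi$, and by approximation for every bounded Borel $\phi$. By the constancy
theorem $\mathbf p_\sharp(S\res\{\theta\in D\})=\nu(D)\cur{\R^m_+}$ for a measure $\nu$
on $\mathbb S^n$ with values in $\{0,\dots,Q\}$. Such a measure is atomic, and hence
$S=\sum_iQ_i\cur{K+\R_+\theta_i}$ with positive integers $Q_i$ of sum $Q$.

Fix one blow-up $S$. Choose $\kappa>0$ and a smooth $\phi\ge0$ on $\mathbb S^n$ which
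vanishes exactly at the $\theta_i$ and satisfies $\nabla^2\phi\ge{\rm Id}$ on
$\{\phi\le\kappa\}$. Fix $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$ and define
\[
h:=\frac{\rho^2\phi(\theta)}{|x|^2},\qquad
\Phi(t):=\int(m\psi-\psi')(\log|x|-t)\,h\,d\mu .
\]
If $\tilde T_{e^{t_j}}\to\sum_iQ_i'\cur{K+\R_+\theta_i'}$, then
$\Phi(t_j)\to c_m\sum_iQ_i'\phi(\theta_i')$ with a constant $c_m>0$. We will show that
$\Phi(t)\to0$ as $t\to-\infty$. Then every blow-up has its directions among the
$\theta_i$, so there are finitely many blow-ups. They form a connected set, and the
theorem follows.

Suppose that $\Phi\not\to0$. Then there are $\eta\in(0,c_m\kappa)$ and
$s_j<t_j\to-\infty$ with
\[
\Phi(t_j)\to0,\qquad\Phi(s_j)=\eta,\qquad\Phi\le\eta\ \text{ on }[s_j,t_j].
\]
Put $A:=\{s_j<\log|x|<t_j\}$ and $I:=\int_A\se\,d\mu$. Below $o(1)$ refers to
$j\to\infty$, and $\eps\in(0,1)$ is a fixed number for which the cone
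$\{\rho=\eps|x|\}$ is $\|\tilde T\|$-negligible. By \eqref{e:small}, moving the ends of
$A$ by a bounded amount in $\log|x|$ changes the integrals of $\se$ and $\st^2$ by
$o(1)$. Moreover, for large $j$,
\begin{equation}\label{e:convex}
\phi(\theta)\le\kappa\qquad\text{on }\spt\tilde T\cap A\cap\{\rho\ge\eps|x|\}.
\end{equation}
Otherwise the interior lower density bound would produce a blow-up, along scales in
$[e^{s_j},e^{t_j}]$, with a direction where $\phi\ge\kappa$. This contradicts
$\Phi\le\eta$.

\emph{Step 2: no concentration near $K$.} We claim that, with $C$ independent of $\eps$,
\begin{equation}\label{e:spine}
\int_{A\cap\{\rho<\eps|x|\}}\se\,d\mu\le C\eps I+o(1).
\end{equation}
Let $0\le\zeta\le1$ be a smooth cutoff with $|\zeta'|\le2$, equal to $1$ on $[s_j,t_j]$
and supported in $[s_j-1,t_j+1]$. Put
$f:=\zeta(\log|x|)|x|^{-m}\min\{\rho,\eps|x|\}$. We test with the field $f\theta$;
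fields of this form go back to Allard \cite{Allard}. We have
\[
\dv_{\tilde T}(f\theta)=\frac f\rho\,\st^2+\partial_\rho f
-(\nabla f)^\perp\cdot\theta^\perp,\qquad
|x|^m\nabla f=\zeta\,\mathbf 1_{\{\rho<\eps|x|\}}\,\theta+\xi,
\]
where $\xi\in\Pi$ and $|\xi|\le C\eps$. By \eqref{e:degree},
$\int\partial_\rho f\,(1-\se)\,d\|\tilde T\|=0$. So Lemma \ref{l:variation} and
\eqref{e:angles} give
\[
o(1)=\int\Big(\frac f\rho\,\st^2+\se\,\partial_\rho f
-(\nabla f)^\perp\cdot\theta^\perp\Big)d\|\tilde T\|
\ge\int_{\{\rho<\eps|x|\}}\zeta\,\big(\st^2+\se-|\theta^\perp|^2\big)\,d\mu
-C\eps I-o(1).
\]
Since $|\theta^\perp|\le\st$, this proves \eqref{e:spine}.

\emph{Step 3: the orientation.} We claim that
\begin{equation}\label{e:orient}
I\le C\int_A\st^2\,d\mu+o(1).
\end{equation}
Fix a value $\eps_1$ of $\eps$ for which $C\eps_1\le\frac12$ in \eqref{e:spine}. By
\eqref{e:angles} it suffices to bound $\mu(A\cap D)$ by the right hand side of
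\eqref{e:orient}, where $D:=\{\se>1,\ \rho\ge\eps_1|x|\}$. For $x\in D$ close to $0$,
the current $\tilde T$ coincides with $T$ and has no boundary in
$\bB_{\eps_1|x|/2}(x)$. By interior monotonicity $\|T\|(\bB_r(x))\le Cr^m$ for
$r\le\eps_1|x|/2$. By Vitali's covering lemma it is then enough to find $c_0>0$ such
that $\|T\|$-a.e.\ $x\in D$ close to $0$ admits a radius $r\le\eps_1|x|/20$ with
\[
\int_{\bB_r(x)}\st^2\,d\|T\|\ge c_0r^m .
\]
If there is no such $c_0$, we find Lebesgue points $x_k\in D$ of $\se$, with
$x_k\to0$, such that $r^{-m}\int_{\bB_r(x_k)}\st^2\,d\|T\|\to0$ uniformly for
$r\le\eps_1|x_k|/20$. The continuous function
$r\mapsto r^{-m}\int_{\bB_r(x_k)}\se\,d\|T\|$ has limit at least $\omega_m$ at $0$. By
\eqref{e:small} it therefore takes the value $\omega_m/2$ at some $r_k=o(|x_k|)$.

A subsequence of $T_{x_k,r_k}$ converges, together with the mass measures, to a locally
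area-minimizing cycle $T_\infty$ in $\R^{m+n}$ with $0\in\spt T_\infty$. The rescaled
fields of planes $\Pi_x$ converge locally uniformly to a constant $\Pi_\infty$. Thus
$\vec T_\infty=\pm\vec\Pi_\infty$ a.e., and
\[
\int_{\bB_1}\big(1-\langle\vec\Pi_\infty,\vec T_\infty\rangle\big)\,d\|T_\infty\|
=\frac{\omega_m}2 .
\]
The argument of Step 1, with the orthogonal projection to $\Pi_\infty$ in place of
$\mathbf p$, shows that $T_\infty$ is a sum of planes parallel to $\Pi_\infty$. They
all have the same orientation, since two large opposite discs could be replaced by a
cylinder of smaller mass. So the last integral is either $0$ or at least $2\omega_m$.
This contradiction proves \eqref{e:orient}.

\emph{Step 4: the second moment.} Let $Y:=\rho\,\nabla\phi(\theta)$, where $\nabla\phi$
is the spherical gradient. This field is Lipschitz, orthogonal to $x$ and zero on $K$.
The symmetric part of $DY$ is the form $\nabla^2\phi(\theta)$ on
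$T_\theta\mathbb S^n=\Pi^\perp$. Hence $|\dv_{\tilde T}Y|\le C\st^2$ everywhere, and
$\dv_{\tilde T}Y\ge\st^2$ where $\phi(\theta)\le\kappa$. By \eqref{e:convex},
\eqref{e:spine} and \eqref{e:orient}, if $\eps$ is small enough there is $c_1>0$ with
\begin{equation}\label{e:coercive}
\int_A\dv_{\tilde T}Y\,d\mu\ge c_1I-o(1).
\end{equation}
Let $\varphi$ be the compactly supported primitive of
$\psi(\cdot-s_j)-\psi(\cdot-t_j)$, evaluated at $\log|x|$. Put
$\chi:=\varphi'-m\varphi$ and $w:=v\cdot Y/|x|$. The vector $|x|\nabla h-Y/|x|$ is
bounded and lies in $\Pi$, so $v\cdot|x|\nabla h=w+O(|v|\st)$. Therefore
\begin{align*}
|x|^m\dv_{\tilde T}\big(|x|^{-m}\varphi\,Y\big)&=\varphi\,\dv_{\tilde T}Y-\chi w,\\
|x|^m\dv_{\tilde T}\big(|x|^{-m}\chi\,h\,x\big)&=\chi'h-\chi w+O(|v|\st).
\end{align*}
We subtract, integrate with respect to $\mu$ and apply Lemma \ref{l:variation}. Since
$-\int\chi'h\,d\mu=\Phi(s_j)-\Phi(t_j)$, we get
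\[
\Phi(s_j)-\Phi(t_j)+\int_A\dv_{\tilde T}Y\,d\mu\le C\int_A|v|\,\st\,d\mu+o(1)
\le c_1I+CE(e^{t_j})+o(1).
\]
With \eqref{e:coercive} this gives $\eta\le o(1)$. This contradiction completes the
proof of Theorem \ref{t:higher}. \qed

\section{Sharpness of the Dini condition}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $z$ range over the closed upper half-plane of $\mathbb C$, with $z\ne0$, and put
\[
k(z):=1-\Big(\frac z{z+i}\Big)^2,\qquad G(z):=\int_0^1k(z/s)\,\omega(s)\frac{ds}s .
\]
We have $|k-1|+|zk'|\le C|z|^2$ for $|z|\le1$, and $|k|+|zk'|\le C/|z|$ for $|z|\ge1$.
Split the integral at $s=|z|$, and use $\omega(s)\le\omega(|z|)\max\{1,s/|z|\}$. This
gives
\begin{equation}\label{e:G}
\Big|G(z)-\int_{|z|}^1\omega(s)\frac{ds}s\Big|+|zG'(z)|\le C\omega(|z|)
\qquad\text{for }|z|\le1,
\end{equation}
while $|G|+|zG'|\le C\omega(1)$ for $|z|\ge1$. In particular ${\rm Im}\,G$ is bounded.
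For small $\eps>0$ the holomorphic function $g:=\eps\sin G$ thus satisfies
\begin{equation}\label{e:g}
|g|\le\tfrac12,\qquad|{\rm Im}\,g(z)|+|zg'(z)|\le C\eps\,\omega(|z|).
\end{equation}
Consider
\[
\Psi(z):={\rm Re}\int_0^z\big(\sqrt{1+g^2},\,-i,\,-ig\big)\,d\zeta\in\R^3 .
\]
The squares of the three integrands add up to zero, so $\Psi$ is conformal and harmonic.
It is Lipschitz, $\Psi_2={\rm Im}\,z$, and the horizontal derivative of $\Psi_1$ is
${\rm Re}\sqrt{1+g^2}\ge\frac34$. So $(\Psi_1,\Psi_2)$ is a bi-Lipschitz map of the
half-plane onto itself, and the image of $\Psi$ is a Lipschitz minimal graph over
$\{x_2\ge0\}$. Let $T$ be its current. For each $a>0$ the part of $T$ in $\{x_2\ge a\}$
is calibrated in this convex set by the usual calibration of a minimal graph. Hence it
is locally area minimizing in $\R^3$, and letting $a\downarrow0$ we get the same for $T$.
This argument also applies to $Q\,T\times\cur{\R^{m-2}}$.

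The boundary of $T$ is the graph of a function $f$ in the plane $\{x_2=0\}$, and for
real $x\neq0$
\[
f'(\Psi_1(x))=\sigma(x):=\frac{{\rm Im}\,g(x)}{{\rm Re}\sqrt{1+g(x)^2}} .
\]
By \eqref{e:g}, $|\sigma(x)|+|x\sigma'(x)|\le C\eps\,\omega(|x|)$. Let $|x|\le|x'|$. We
use the bound on $\sigma$ if $|x-x'|\ge|x'|/2$, and the bound on $\sigma'$ otherwise.
By concavity we obtain $|\sigma(x)-\sigma(x')|\le C\eps\,\omega(|x-x'|)$ in both cases.
So $f$ is $C^1$, and $f'$ has modulus $\omega$ if $\eps$ is small.

Finally fix $t\in\R$ and put $a:=\eps\sin t$. Since $\omega$ is not Dini, there are
$r_j\downarrow0$ with $\int_{r_j}^1\omega(s)\,ds/s=t+2\pi j$. By \eqref{e:G},
$g(r_jz)\to a$ pointwise and boundedly. Hence, locally uniformly,
\[
r_j^{-1}\Psi(r_jz)\to\big(\sqrt{1+a^2}\,{\rm Re}\,z,\ {\rm Im}\,z,\ a\,{\rm Im}\,z\big).
\]
Thus every half-plane $\{x_3=ax_2,\ x_2\ge0\}$ with $|a|\le\eps$ is a tangent cone to
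$T$ at $0$.
\end{proof}

\end{document}
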